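\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frsu}{\mathfrak{su}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Homogeneous strong G$_2$-structures with torsion]{Compact homogeneous strong G$_{\mathbf 2}$-structures with torsion via the Bochner formula}
\author{Claude}
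\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fino, Mart\'in-Merch\'an and Raffero proved that a compact, connected homogeneous space with an invariant non-parallel strong G$_2$-structure with torsion is covered by $S^3\times T^4$ or by $S^3\times S^3\times S^1$. We give a short proof based on the Bochner formula for $1$-forms and a dimension count. It uses no classification of homogeneous spaces. It also shows that the G$_2$-connection with totally skew-symmetric torsion of every such structure is flat.
\end{abstract}

\maketitle

\section{Introduction}

A $3$-form $T$ on a Riemannian manifold $(M,g)$ determines two metric connections
\[
\nabla^\pm_XY=\nabla^g_XY\pm\tfrac12\,T_XY,\qquad g(T_XY,Z)=T(X,Y,Z),
\]
where $\nabla^g$ is the Levi-Civita connection. Their torsion tensors correspond to $\pm T$. The model case is a compact Lie group with a bi-invariant metric and its Cartan $3$-form. There, one connection makes the left-invariant vector fields parallel, and the other does the same for the right-invariant ones.

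\smallskip

Suppose that $M$ has dimension seven and that $g$ is induced by a $\G_2$-structure $\f$. Friedrich and Ivanov \cite{FI} showed that there is a $3$-form $T$ with $\nabla^+\f=0$ exactly when $d\star\f=\theta\W\star\f$ for some $1$-form $\theta$, called the \emph{Lee form}. The $3$-form is then unique, and
\begin{equation}\label{eq:T}
T=\tfrac16\star(d\f\W\f)\,\f-\star d\f+\star(\theta\W\f),\qquad \theta=-\star(T\W\f),
\end{equation}
see \cite{FI,FI2}. One calls $\f$ a \emph{$\G_2T$-structure}, and a \emph{strong} one if $dT=0$. The structure is \emph{parallel}, that is $\nabla^g\f=0$, if and only if $T=0$.

The compact homogeneous spaces carrying invariant strong $\G_2T$-structures were determined by Fino, Mart\'in-Merch\'an and Raffero \cite[Thm.~1.1]{FMR}. Their proof starts from Reidegeld's classification of compact homogeneous spaces with invariant $\G_2$-structures \cite{Reid} and goes through the resulting twenty-two cases. Some of these require a parametrization of the invariant structures, and one is settled with the help of computer algebra. We are not aware of any other proof; see \cite{FF2} for a recent survey.

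\smallskip

In this paper, we prove their theorem directly, in the following form.

\begin{theorem}\label{thm:main}
Let a connected Lie group $\G$ act transitively on a compact, connected $7$-manifold $M$, and let $\f$ be a $\G$-invariant strong $\G_2T$-structure. Then, the connections $\nabla^\pm$ are flat, and $M$ has a finite covering diffeomorphic to
\[
S^3\times T^4\qquad\text{or}\qquad S^3\times S^3\times S^1
\]
if $\f$ is not parallel, and to $T^7$ if $\f$ is parallel.
\end{theorem}

The parallel case is left implicit in the statement of \cite[Thm.~1.1]{FMR}; compare \cite[Thm.~5.2]{FF2}. Flatness is checked in \cite{FMR} for the examples constructed there, while here it is obtained for all invariant structures.

The idea is to recover the left- or right-invariant vector fields of the model case. Let $\cP_\pm$ be the space of $\nabla^\pm$-parallel vector fields. The Bochner formula shows that $\cP_\pm$ are Lie algebras satisfying
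\[
\dim\cP_++\dim\,[\cP_-,\cP_-]\geq7,
\]
so one of the two summands is at least $4$. Since $\cP_+$ is closed under the cross product and $[\cP_-,\cP_-]$ is semisimple, this forces $\cP_+$ or $\cP_-$ to have dimension seven. The theorem then follows quickly.

Three of the ingredients are known. The formula for the Ricci tensor of $\nabla^+$ in Proposition \ref{prop:Ric} goes back to \cite[Thm.~5.1]{FI}, and we derive it from a Bianchi identity as Ivanov and Stanchev do in \cite{IS}. The vanishing of this tensor, Proposition \ref{prop:BRF}, is a special case of \cite[Thm.~1.4]{IS}; see also \cite{FF1}. The splitting of Killing fields in Lemma \ref{lem:split} was obtained by Chen, Yu, Chen and Ni \cite[Prop.~4.2]{CYCN}, by the same computation, on manifolds with $b_1=b_2=0$, and they applied it to left-invariant structures on compact semisimple Lie groups. What we add is Proposition \ref{prop:span}, which needs no assumption on the Betti numbers or on the isotropy, and the dimension count. All three ingredients are proved below, so the argument relies only on \eqref{eq:T} and on textbook facts.

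Section \ref{sec:prel} fixes the notation. Section \ref{sec:strong} contains the results that do not require homogeneity, and Theorem \ref{thm:main} is proved in Section \ref{sec:hom}. In Section \ref{sec:ex}, we recall why both non-parallel cases occur.

\section{Preliminaries}\label{sec:prel}

We identify vector fields and $1$-forms using the metric, and we write $(e_i)$ for a local orthonormal frame with dual coframe $(e^i)$. The inner product $\la\cdot,\cdot\ra$ on $k$-forms is the one for which the forms $e^{i_1\cdots i_k}=e^{i_1}\W\cdots\W e^{i_k}$, $i_1<\dots<i_k$, are orthonormal. Other tensors have the usual tensor norm. On a compact manifold, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm.

Let $\f$ be a definite $3$-form on a $7$-dimensional vector space $V$. We use two standard facts, with the orientation convention of \cite{Bry}. First, the Lie algebra $\frg_2\subset\Lambda^2V^*$ of the stabilizer of $\f$ satisfies
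\begin{equation}\label{eq:g2}
\sigma\W\f=-\star\sigma,\qquad\sigma\in\frg_2.
\end{equation}
Second, the cross product defined by $g(u\times v,w)=\f(u,v,w)$ satisfies $|u\times v|=|u||v|$ whenever $u\perp v$.

\begin{lemma}\label{lem:cross}
A proper subspace $W\subset V$ that is closed under the cross product has dimension at most $3$.
\end{lemma}
\begin{proof}
Let $0\neq v\in W^\perp$. For $w,w'\in W$, we have $g(v\times w,w')=g(v,w\times w')=0$. Thus $w\mapsto v\times w$ maps $W$ injectively into $W^\perp$, and $\dim W\leq7-\dim W$.
\end{proof}

If $\frk$ is a Lie algebra of Killing fields on a compact manifold, the $L^2$ product on $\frk$ is $\mathrm{ad}$-invariant. Hence $\frk$ is the direct sum of its center and of the compact semisimple ideal $\frk'=[\frk,\frk]$, and in particular $[\frk',\frk']=\frk'$. The only compact simple Lie algebra of dimension less than $8$ is $\frsu(2)$, so
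\begin{equation}\label{eq:small}
\dim\frk\leq7\quad\Longrightarrow\quad\frk'\cong\frsu(2)^{\oplus r}\ \text{ for some } r\in\{0,1,2\}.
\end{equation}

\section{Strong $\G_2T$-structures}\label{sec:strong}

Throughout this section, $M$ is a compact, connected $7$-manifold with a strong $\G_2T$-structure $\f$. For a vector field $X$, let $S_X=\frac12\cL_Xg$, and regard $\nabla^\pm X$ as the bilinear form $(Y,Z)\mapsto g(\nabla^\pm_YX,Z)$. Its decomposition into symmetric and skew-symmetric parts is
\begin{equation}\label{eq:nablaX}
\nabla^\pm X=S_X+\tfrac12\left(dX\mp\iota_XT\right).
\end{equation}
Therefore,
\begin{equation}\label{eq:P}
X\in\cP_\pm\quad\Longleftrightarrow\quad X\text{ is Killing and }dX=\pm\,\iota_XT.
\end{equation}
Evaluation at any point is injective on $\cP_\pm$, so $\dim\cP_\pm\leq7$.

\begin{lemma}\label{lem:P}
The spaces $\cP_+$ and $\cP_-$ are Lie algebras of Killing fields, and $[\cP_+,\cP_-]=0$. Moreover, $[X,Y]=\mp T_XY$ for $X,Y\in\cP_\pm$.
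\end{lemma}
\begin{proof}
If $X\in\cP_\pm$, then $X$ is Killing and $\cL_XT=d\iota_XT=0$ by \eqref{eq:P}. Its flow thus preserves $\nabla^\pm$, whence $[X,\cP_\pm]\subset\cP_\pm$. The other claims follow from the identities
\[
[X,Y]=\nabla^-_XY-\nabla^+_YX,\qquad [X,Y]=\nabla^\pm_XY-\nabla^\pm_YX\mp T_XY,
\]
which hold for all vector fields.
\end{proof}

Let $R(X,Y,Z,W)=g\big(([\nabla^+_X,\nabla^+_Y]-\nabla^+_{[X,Y]})Z,W\big)$ be the curvature of $\nabla^+$, and let $\Ric(X,Y)=\sum_iR(X,e_i,e_i,Y)$ be its Ricci tensor. The corresponding tensors of $\nabla^g$ are denoted by $R^g$ and $\Ric^g$.

\begin{proposition}\label{prop:Ric}
The Ricci tensor of $\nabla^+$ satisfies
\begin{align}
\Ric(X,Y)&=\Ric^g(X,Y)-\tfrac12\la\iota_XT,\iota_YT\ra-\tfrac12\,\delta T(X,Y),\label{eq:Ric1}\\
\Ric(X,Y)&=-(\nabla^+_X\theta)(Y).\label{eq:Ric2}
\end{align}
\end{proposition}
\begin{proof}
Substituting $\nabla^+_X=\nabla^g_X+\frac12T_X$ in the definition of $R$ gives
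\[
\begin{split}
R(X,Y,Z,W)&=R^g(X,Y,Z,W)+\tfrac12(\nabla^g_XT)(Y,Z,W)-\tfrac12(\nabla^g_YT)(X,Z,W)\\
&\quad+\tfrac14\,g(T_XZ,T_YW)-\tfrac14\,g(T_XW,T_YZ).
\end{split}
\]
The trace over $Y$ and $Z$ is \eqref{eq:Ric1}. Next, take the cyclic sum $\cyc$ over $Y,Z,W$. The term $R^g$ drops out by the Bianchi identity, and $dT=0$ means that $\cyc\,(\nabla^g_YT)(X,Z,W)=(\nabla^g_XT)(Y,Z,W)$. We are left with
\[
\cyc\,R(X,Y,Z,W)=(\nabla^g_XT)(Y,Z,W)-\tfrac12\,\cyc\,g(T_XY,T_ZW)=(\nabla^+_XT)(Y,Z,W).
\]
In other words, $\nabla^+_XT=\sum_ie^i\W\sigma_i$, where $\sigma_i=R(X,e_i,\cdot,\cdot)$. Since $\nabla^+\f=0$, each $\sigma_i$ lies in $\frg_2$. Differentiating $\star\theta=-T\W\f$ and using \eqref{eq:g2}, we obtain
\[
\star\nabla^+_X\theta=-\sum_ie^i\W\sigma_i\W\f=\sum_ie^i\W\star\sigma_i=-\star\sum_i\iota_{e_i}\sigma_i=-\star\Ric(X,\cdot),
\]
which is \eqref{eq:Ric2}.
\end{proof}

The rest of the argument rests on the following form of the Bochner formula.

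\begin{lemma}\label{lem:Bochner}
If a vector field $X$ satisfies $\delta X=0$ and $\Ric(X,X)=0$, then
\begin{equation}\label{eq:Bochner}
\|dX\|^2=\|\iota_XT\|^2+2\,\|S_X\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The Bochner formula reads
\[
\|dX\|^2+\|\delta X\|^2=\|\nabla^gX\|^2+\int_M\Ric^g(X,X)\,dV_g.
\]
Here $|\nabla^gX|^2=|S_X|^2+\frac12|dX|^2$, and $\Ric^g(X,X)=\frac12|\iota_XT|^2$ by \eqref{eq:Ric1}.
\end{proof}

\begin{lemma}\label{lem:split}
Assume that $\Ric=0$. Then, every Killing field $X$ such that $\iota_XT$ is exact belongs to $\cP_++\cP_-$.
\end{lemma}
\begin{proof}
By the Hodge decomposition, $\iota_XT=dY$ for some $Y$ with $\delta Y=0$. As $X$ is Killing, $\delta X=0$ and $S_X=0$. Applying \eqref{eq:Bochner} to $X$ and to $Y$ gives
\[
\|dX\|^2=\|dY\|^2=\|\iota_YT\|^2+2\,\|S_Y\|^2.
\]
The skew-symmetric part of \eqref{eq:Ric1} shows that $\delta T=0$. Hence $T$ is $L^2$-orthogonal to $d(X\W Y)=Y\W dX-X\W dY$, that is,
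\[
(dX,\iota_YT)=(dY,\iota_XT)=\|dY\|^2.
\]
Combining these identities, we get
\[
\|dX-\iota_YT\|^2=\|\iota_YT\|^2-\|dY\|^2=-2\,\|S_Y\|^2.
\]
Both sides must vanish, so $Y$ is Killing and $dX=\iota_YT$. Then $d(X\pm Y)=\pm\,\iota_{X\pm Y}T$, and $X\pm Y\in\cP_\pm$ by \eqref{eq:P}.
\end{proof}

\section{Compact homogeneous spaces}\label{sec:hom}

Let $M$, $\G$ and $\f$ be as in Theorem \ref{thm:main}. The tensors $g$, $T$ and $\theta$ are determined by $\f$, so they are $\G$-invariant. Note that every invariant $1$-form is coclosed, because its codifferential is a constant function with zero integral.

\begin{proposition}\label{prop:BRF}
The Ricci tensor of $\nabla^+$ vanishes.
\end{proposition}
\begin{proof}
By invariance, $\delta\theta=0$ and $|\theta|$ is constant. By \eqref{eq:Ric2}, we then have $\Ric(\theta,\theta)=-\frac12\,d|\theta|^2(\theta)=0$, so \eqref{eq:Bochner} holds for $\theta$. Comparing the skew-symmetric parts of \eqref{eq:Ric1} and \eqref{eq:Ric2} by means of \eqref{eq:nablaX}, we find
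\[
\iota_\theta T=d\theta-\delta T.
\]
The two summands are $L^2$-orthogonal, and \eqref{eq:Bochner} becomes $0=\|\delta T\|^2+2\|S_\theta\|^2$. Thus $\theta$ is Killing and $d\theta=\iota_\theta T$. By \eqref{eq:P} and \eqref{eq:Ric2}, $\Ric=-\nabla^+\theta=0$.
\end{proof}

\begin{proposition}\label{prop:span}
The vector fields in $\cP_++[\cP_-,\cP_-]$ span every tangent space of $M$.
\end{proposition}
\begin{proof}
Let $\frg$ be the Lie algebra of Killing fields generated by the action of $\G$, and let $\frg'=[\frg,\frg]$. For $X,Y\in\frg$, we have $\cL_XT=0$ and $d\iota_YT=\cL_YT=0$, whence
\[
\iota_{[X,Y]}T=\cL_X\iota_YT=d\,\iota_X\iota_YT.
\]
Proposition \ref{prop:BRF} and Lemma \ref{lem:split} give $\frg'\subset\cP_++\cP_-$. Then, by Lemma \ref{lem:P},
\[
\frg'=[\frg',\frg']\subset\cP_++[\cP_-,\cP_-].
\]

It is now enough to show that a vector $v\in T_pM$ orthogonal to $\{X_p \mid X\in\frg'\}$ is the value of an element of $\cP_+$. The linear form $\ell(X)=g(v,X_p)$ on $\frg$ vanishes on $\frg'$, so it is invariant under the connected group $\G$. It vanishes on the fields that are zero at $p$, and thus, by transitivity, on every field in $\frg$ that has a zero. Since $\frg$ spans each tangent space, there is a unique $1$-form $\alpha$ such that $\alpha(X)$ is the constant $\ell(X)$ for all $X\in\frg$. This form is invariant, hence coclosed, and $\alpha_p=v$. It is also closed, as $d\alpha(X,Y)=-\ell([X,Y])=0$ for $X,Y\in\frg$. Now \eqref{eq:Bochner} gives $S_\alpha=0$ and $\iota_\alpha T=0$, so $\alpha\in\cP_+$ by \eqref{eq:P}.
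\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\cP_+$ or $\cP_-$ has dimension $7$. By Proposition \ref{prop:span}, either $\dim\cP_+\geq4$ or $\dim\,[\cP_-,\cP_-]\geq4$.

Since $\nabla^+\f=0$, the space $\cP_+$ is closed under the cross product. In the first case, Lemma \ref{lem:cross} thus gives $\dim\cP_+=7$. In the second case, $\dim\,[\cP_-,\cP_-]=6$ by \eqref{eq:small}, so $\cP_-$ contains six orthonormal vector fields. The Hodge dual of their wedge product is a seventh one, and $\dim\cP_-=7$.

Let $\frk=\cP_\pm$ be a $7$-dimensional one of the two Lie algebras. Any basis of $\frk$ is a global $\nabla^\pm$-parallel frame, so $\nabla^\pm$ is flat. By Lemma \ref{lem:P}, the other connection is given by $\nabla^\mp_XY=\mp T_XY=[X,Y]$ for $X,Y\in\frk$, and it is flat by the Jacobi identity. By \eqref{eq:small},
\[
\frk=\frk'\oplus\frz,\qquad\frk'\cong\frsu(2)^{\oplus r},\qquad r\in\{0,1,2\},
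\]
where $\frz$ is the center. Moreover, $r=0$ if and only if $T=0$, namely if and only if $\f$ is parallel.

It remains to construct the covering. The ideal $\frk'$ integrates to an action of $\SU(2)^r$ on $M$. The closure of $\exp(\frz)$ in the compact Lie group of isometries of $M$ is a torus commuting with this action. Choose a basis of the Lie algebra of this torus consisting of generators of circle actions, and fix $p\in M$. The values at $p$ of these generators, together with the $3r$-dimensional space $\{X_p\mid X\in\frk'\}$, span $T_pM$. We can therefore select $7-3r$ generators whose values span a complement of that space. This gives an action of the compact $7$-dimensional group
\[
\mathrm{K}=\SU(2)^r\times\U(1)^{7-3r}
\]
for which the orbit of $p$ is open. Being also compact, this orbit is all of $M$. The stabilizer of $p$ is discrete, hence finite, and the orbit map $\mathrm{K}\to M$ is a finite covering. For $r=0,1,2$, the group $\mathrm{K}$ is diffeomorphic to $T^7$, $S^3\times T^4$ and $S^3\times S^3\times S^1$, respectively.
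\end{proof}

\begin{remark}
Flatness does not follow from homogeneity and Proposition \ref{prop:BRF} alone: Podest\`a and Raffero \cite{PR} found compact homogeneous spaces with an invariant closed $3$-form whose connection $\nabla^+$ is Ricci-flat but not flat. Homogeneity cannot be dropped either, since the product of $S^3$ and a K3 surface carries a strong $\G_2T$-structure for which $\nabla^+$ is not flat, see \cite{FF1}.
\end{remark}

\section{Examples}\label{sec:ex}

A strong $\G_2T$-structure is said to solve the \emph{twisted $\G_2$ equation} if $d\f\W\f=0$ and $d\theta=0$. It is shown in \cite[Sect.~6]{FMR} that both non-parallel cases of Theorem \ref{thm:main} occur, even for solutions of this equation. For completeness, we check these examples simultaneously.

\begin{proposition}[\cite{FMR}]
The groups $\SU(2)\times\U(1)^4$ and $\SU(2)^2\times\U(1)$ carry left-invariant non-parallel solutions of the twisted $\G_2$ equation.
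\end{proposition}
\begin{proof}
Let $\varepsilon=0$ for the first group and $\varepsilon=1$ for the second. Choose a left-invariant coframe with
\[
(de^1,\dots,de^7)=(e^{23},e^{31},e^{12},\varepsilon e^{56},\varepsilon e^{64},\varepsilon e^{45},0).
\]
The metric making it orthonormal is bi-invariant. The connection making it parallel is $\nabla^+$ for the closed $3$-form $T=e^{123}+\varepsilon e^{456}$. This connection preserves the $\G_2$-structures
\[
\f_t=(e^{14}+e^{25}+e^{36})\W e^7+\mathrm{Re}\left[\exp(it)\,(e^1+ie^4)\W(e^2+ie^5)\W(e^3+ie^6)\right],
\]
which all induce the given metric. They are therefore strong $\G_2T$-structures with torsion $T\neq0$. As $T\W\f_t$ is a constant multiple of $e^{123456}$, the Lee form is a constant multiple of $e^7$ by \eqref{eq:T}, so it is closed. Finally, \eqref{eq:T} gives
\[
\tfrac16\star(d\f_t\W\f_t)=\la T,\f_t\ra=\cos t+\varepsilon\sin t,
\]
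which vanishes for a suitable $t$.
\end{proof}

\end{document}
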